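\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\g}{\mathfrak g}
\newcommand{\hg}{\hat{\mathfrak g}}
\newcommand{\I}{\mathfrak I}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\CP}{\mathbf{CP}^1}
\newcommand{\E}{\mathcal E}
\newcommand{\Vac}{\mathbb V}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Fusion Algebra of $\widehat{\mathfrak{sl}}_2$
without Singular Vector Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Feigin--Malikov description of the fusion algebra
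of $\widehat{\mathfrak{sl}}_2$ by the pair $\mathfrak{osp}(1|2),\mathfrak{sl}_2$,
at generic and rational levels. The value of a three-point block on a singular
vector is a polynomial with three symmetries, and these determine it.
Finiteness of coinvariants in any genus is derived as well.
\end{abstract}

\section{Introduction}

In this paper we calculate the fusion algebra of Feigin and Malikov \cite{FM}
by a symmetry argument. Its structure constants are the dimensions of the
coinvariants of three highest weight $\widehat{\mathfrak{sl}}_2$-modules,
attached to three points of a sphere and three distinct Borel subalgebras.
The modules carry labels $(V_r^\epsilon,V_s)$, with $r,s\ge0$ and
$\epsilon\in\Z/2\Z$, and the answer is
\begin{equation}\label{fusion}
(V_{r_1}^\alpha,V_{s_1})\circ(V_{r_2}^\beta,V_{s_2})
=\sum_{r=|r_1-r_2|}^{r_{\max}}\
\sum_{\substack{s=|s_1-s_2|\\ s\equiv s_1+s_2\ (2)}}^{s_{\max}}
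(V_r^{\alpha+\beta+r_1+r_2-r},V_s).
\end{equation}
For generalized Weyl modules at a non-rational level, $r_{\max}=r_1+r_2$ and
$s_{\max}=s_1+s_2$. The first component then multiplies like representations
of $\mathfrak{osp}(1|2)$, and the second like those of $\mathfrak{sl}_2$.
For admissible representations at the level $p/q-2$,
\[
r_{\max}=\min\{r_1+r_2,\,2q-2-r_1-r_2\},\quad
s_{\max}=\min\{s_1+s_2,\,2p-4-s_1-s_2\}.
\]
These are Theorems 4.5.1 and 4.5.5 of \cite{FM}.

Three Verma modules carry exactly one invariant functional, and the problem
is to decide when it kills a singular vector. In \cite{FM94,FM} the vector is
written as a product of complex powers of generators, which has a meaning by
analytic continuation \cite{MFF}. Its image in $U(\mathfrak{sl}_2)$ is found
by the projection formula of Fuchs \cite{Fu}. The components of the
functional are then identified with a loop module, on which that image is
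evaluated.

We need none of these three steps. The value of the functional on the singular
vector is a polynomial $P(x,y)$ in the difference and the shifted sum of the
other two highest weights. Two automorphisms of the loop algebra show that $P$
is even or odd in each variable. After an obvious factor is removed, $P$ is
also symmetric in $x$ and $y+k+2$, where $k$ is the level. These reflections
generate a translation, and a periodic rational function is constant. Hence
$P$ is determined up to a scalar. That the scalar is non-zero follows from a
few lines with Sugawara operators.

From the structure theory of Verma modules we use only the presentation of the
modules in question, stated in \ref{labels}. Formula (\ref{fusion}) is proved
in sect.~\ref{sphere}. In sect.~\ref{finite} we deduce the other principal
theorem of \cite{FM}, Theorem 3.2.2: over generic bundles on curves of any
genus, the coinvariants form a vector bundle of finite rank. The global
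argument there is that of \cite{BFM,FM}. Its local input is a bound on
singular support due to Feigin and Frenkel, which \cite{FM} quotes without
proof and which we prove. We do not treat the quadratic degeneration or the
integral formulas of \cite{FM}.

Several ingredients come from earlier work. The fusion rules were first found
by Awata and Yamada \cite{AY}, and the product formula for $P$ is equivalent to
formulas in \cite{AY,FM94}. The reduction to Verma modules is in \cite{FM94}.
Our identities (\ref{ward}) are a form of the descent equations, from which
Bauer and Sochen \cite{BS} also obtain fusion rules. The uniqueness and the
leading term of a singular vector are known; in \cite{BS} the latter is read
off from \cite{MFF}. Our use of Sugawara operators to find it is close to
\cite{AJM}. Fixing a three-point function by difference equations is familiar
from Liouville theory \cite{T}. The contribution here is the determination of
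$P$ by its symmetries alone, which we have not found in the literature.
For singular supports and finiteness in higher rank see \cite{Ar,AvEL,AL}.

\section{Notations and known results}

\subsection{Verma modules}\label{verma}

Let $\g=\mathfrak{sl}_2$ with its standard basis $e,h,f$. Let
$\hg=\g((z))\oplus\C K$ be the central extension with cocycle
$\Res\Tr(dX\cdot Y)$, and write $g_n=g\otimes z^n$. The element $K$ always
acts by $k$, and $t=k+2\ne0$.

Let $\I$ consist of those $X\in\g[[z]]$ for which $X(0)$ preserves the first
coordinate line, and let $\chi(X)$ be the eigenvalue on that line. A vector
$u\neq0$ is {\em singular of weight $\lambda$} if $Xu=\lambda\chi(X)u$ for all
$X\in\I$. The Verma module $M_\lambda$ is freely generated by such a vector
$v_\lambda$. It is spanned by words in $f_0,e_{-1}$ applied to $v_\lambda$,
and is bigraded by the numbers $(m,n)$ of these two letters.

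The Sugawara operators $T_j$ satisfy $[T_j,g_n]=-ng_{n+j}$. On a singular
vector of weight $\lambda$, they vanish for $j>0$, and
$T_0=\lambda(\lambda+2)/4t$. The eigenvalues of $h_0$ and $T_0$ determine the
bidegree. Therefore all singular vectors of a given weight in $M_\lambda$ lie
in one bigraded component.

\subsection{Generalized Weyl modules and admissible representations}
\label{labels}

The {\em weight} of the label $(V_r^\epsilon,V_s)$ is
\[
\lambda=s-rt\quad(\epsilon=0),\qquad \lambda=k-(s-rt)\quad(\epsilon=1).
\]
By Kac and Kazhdan \cite{KK}, $M_\lambda$ then contains a singular vector of
weight $\lambda-2(s+1)$ if $\epsilon=0$, and of weight $\lambda+2(s+1)$ if
$\epsilon=1$. We call it the singular vector of the label.

(i) If $t$ is not rational, different labels have different weights. The
{\em generalized Weyl module} of a label is the quotient of $M_\lambda$ by the
submodule which its singular vector generates.

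(ii) Let $t=p/q$ with $p\ge2$ and $q\ge1$ coprime. Consider the labels with
$0\le r\le q-1$ and $0\le s\le p-2$, and put
\[
\bar r=q-1-r,\qquad \bar s=p-2-s.
\]
The labels $(V_r^\epsilon,V_s)$ and $(V_{\bar r}^{\epsilon+1},V_{\bar s})$ have
the same weight $\lambda$, and there are no other coincidences. They are
identified in (\ref{fusion}). The irreducible quotient $L_\lambda$ of
$M_\lambda$ is called {\em admissible}. The kernel of $M_\lambda\to L_\lambda$
is generated by the singular vectors of the two labels \cite{KW,Ma}; see also
\cite[\S2]{DLM}.

\medskip
{\bf Notation.} $W_r=\{r,r-2,\dots,-r\}$ for $r\ge0$, $W_{-1}=\emptyset$, and
$Z(r,s)=W_s+tW_r$. $\Box$

\section{Modules attached to points of a curve}

\subsection{The space of coinvariants}

Let $\E$ be a rank 2 vector bundle on a smooth connected projective curve $C$.
Let $A=\{(P_i,l_i)\}$ be a non-empty finite set of distinct points with lines
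in the fibers over them. At each $P_i$ choose a formal coordinate and a formal
frame whose first vector spans $l_i$. This attaches to $P_i$ a copy of $\hg$
and of $\I$. Let $\hg^A$ be the sum of the copies of $\hg$ with their centers
identified, and $\I^A$ the sum of the copies of $\I$.

Let $\g(C,A)$ be the Lie algebra of traceless endomorphisms of $\E$ over
$C\setminus\{P_i\}$. As in \cite{FM}, take the frames to be horizontal for a
flat connection on $\E$. By the residue theorem, Laurent expansion then embeds
$\g(C,A)$ in $\hg^A$. (In other frames an element acts by its expansions plus
a scalar, which is all that sect.~\ref{finite} uses.) For a tensor product
$V^A$ of highest weight modules, one at each point, the {\em coinvariants} are
$V^A/\g(C,A)V^A$.

\subsection{Generic bundles}

For a set $I$ of indices, let $\E(I)$ be the bundle whose sections may have a
simple pole at $P_i$, $i\in I$, with residue in $l_i$.

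\medskip
{\bf Definition} \cite{FM}. A bundle is {\em exceptional} if it has a non-zero
regular 1-form with values in nilpotent endomorphisms. The data $(\E,A)$ are
{\em generic} if no $\E(I)$ is exceptional. $\Box$
\medskip

This is the meaning of ``almost any vector bundle'' in \cite{FM}. That such
bundles are abundant is a fact of geometry alone, see \cite{La}.

\begin{theorem}\label{finthm}
Let the modules be admissible, or let $C=\CP$ and the modules be generalized
Weyl modules. If $(\E,A)$ is generic, the coinvariants are finite dimensional.
In a family of data $(C,\E,A)$ over a smooth variety $S$, the sheaf of
coinvariants is coherent near every point at which the data are generic.
\end{theorem}

The proof is given in sect.~\ref{finite}. Coherence makes the sheaf a vector
bundle of finite rank on a dense open part of such a neighborhood. In the
setting of \cite{FM} it is also a twisted $\mathcal D$-module, by the standard
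construction of \cite{BFM}. It is then locally free, and holonomic, on the
whole neighborhood.

\section{Three modules on a sphere. Fusion algebra}\label{sphere}

In this section $\E$ is the trivial bundle on $\CP$, and $A$ consists of three
points with three distinct lines. A M\"obius transformation and a constant
change of frame bring such data, in any prescribed order, to
\[
(0,l_0),\ (1,l_1),\ (\infty,l_\infty),\qquad
l_0=\C(1,0),\quad l_1=\C(1,1),\quad l_\infty=\C(0,1).
\]

\subsection{The leading term of a singular vector}\label{leading}

Filter $M_\lambda$ by the number of elements of $\hg$ applied to $v_\lambda$.
By the Poincar\'e--Birkhoff--Witt theorem, $\gr M_\lambda=S(\g((z))/\I)$. The
leading term of a non-zero vector is its {\em symbol}. An element of
$\ker\chi$, or an operator $T_j$ with $j>0$, kills $v_\lambda$. It therefore
acts on $\gr M_\lambda$ by the derivation given by the bracket modulo
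$\I\oplus\C K$.

\begin{lemma}\label{symbol}
The symbol of a singular vector of bidegree $(m,n)$ is a non-zero multiple of
$f_0^me_{-1}^n$. Singular vectors of the same weight in $M_\lambda$ are
proportional.
\end{lemma}

{\bf Proof.} Give $e_{-j},h_{-j},f_{-j}$ the heights $2j-1,\,2j,\,2j+1$. The
variables of $\gr M_\lambda$ are the modes of positive height. Let $d$ be the
greatest height of a variable occurring in the symbol $\sigma$, and suppose
$d>1$.

If $d=2j$, applying $e_{j-1}$ gives
$-2e_{-1}\,\partial\sigma/\partial h_{-j}=0$. If $d=2j+1$, applying $h_j$ and
$T_j$ gives
\[
-2f_0\frac{\partial\sigma}{\partial f_{-j}}
+2e_{-1}\frac{\partial\sigma}{\partial e_{-j-1}}=0,\qquad
jf_0\frac{\partial\sigma}{\partial f_{-j}}
+(j+1)e_{-1}\frac{\partial\sigma}{\partial e_{-j-1}}=0.
\]
In both cases no variable of height $d$ occurs, a contradiction. So
$\sigma\in\C[f_0,e_{-1}]$, and the bidegree fixes the monomial. If two singular
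vectors of the same weight have equal symbols, their difference has lower
degree, and so is zero by the first assertion. $\Box$

\subsection{The three-point functional}

\begin{lemma}\label{block}
A tensor product $M^A$ of three Verma modules has a unique
$\g(\CP,A)$-invariant functional $\Phi$ equal to $1$ on the product of the
generators. If $\Phi$ kills an eigenvector of $\I^A$, it kills the
$\hg^A$-submodule generated by that vector.
\end{lemma}

{\bf Proof.} A rational function can be given arbitrary principal parts, and
they determine it up to a constant. The map from $\g$ to the sum of its
quotients by the stabilizers of the three lines is injective, since a matrix
with three eigenlines is scalar. By dimension it is bijective. Hence
\[
\hg^A=\g(\CP,A)\oplus\I^A\oplus\C K.
\]
Thus $M^A$ is free of rank one over $U(\g(\CP,A))$, and an eigenvector of $\I^A$
generates the same subspace under $\hg^A$ as under $\g(\CP,A)$. $\Box$

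\medskip
So the coinvariants of three modules from \ref{labels} have dimension $1$ or
$0$. The dimension is $1$ exactly when $\Phi$ kills each defining singular
vector, tensored with the other two generators.

\begin{proposition}\label{key}
Let $u\in M_\lambda$ be the singular vector of the label $(V_r^\epsilon,V_s)$,
$\epsilon\in\{0,1\}$. For $\mu,\nu\in\C$ put $x=\nu-\mu$ and $y=\mu+\nu-k$.
Then, up to a non-zero factor independent of $\mu,\nu$,
\[
\Phi(v_\mu\otimes u\otimes v_\nu)=G_{r-\epsilon}(x)\,G_{r-1+\epsilon}(y),
\qquad G_j(x)=\prod_{a\in W_s,\ b\in W_j}(x-a-bt).
\]
\end{proposition}

The sets $W_{r-\epsilon}$ and $W_{r-1+\epsilon}$ are the weights of the even and
odd parts of the $\mathfrak{osp}(1|2)$-module $V_r^\epsilon$.

\medskip
{\bf Proof.} Denote the left side by $P(x,y)$ and the right side by $G(x,y)$.

\medskip
{\bf A.} {\em Words as walks.} Put $\phi(w)=\Phi(v_\mu\otimes w\otimes v_\nu)$.
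At the point $1$ use the coordinate $z-1$ and the frame $(1,1),(0,1)$. In this
frame $l_0$ and $l_\infty$ are spanned by $(1,-1)$ and $(0,1)$. Consider the
functions $h-2f$ and $h-2e/(z-1)$, written in the same frame. Both preserve
$l_0$ at $0$ and $l_\infty$ at $\infty$. The eigenvalues are $1,-1$ for the
first and $-1,-1$ for the second. If $h_0w=\eta w$, invariance of $\Phi$ under
them reads
\begin{equation}\label{ward}
2\phi(f_0w)=(\eta-x)\phi(w),\qquad 2\phi(e_{-1}w)=(\eta+2-y-t)\phi(w).
\end{equation}

A word in $f_0,e_{-1}$ applied to $v_\lambda$ describes a walk on the weights
$\lambda+2\Z$. By (\ref{ward}), the value of $\phi$ on it is a product over the
steps. The edge $\{\eta-2,\eta\}$ contributes $(\eta-x)/2$ when crossed
downwards, and $(\eta-y-t)/2$ when crossed upwards.

Write $u$ as a combination of words of bidegree $(m,n)$. Then $P$ is a
polynomial, and its coefficient of $x^my^n$ is $(-2)^{-m-n}$ times the sum of
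the coefficients of the words. The class of $u$ in $\gr_{m+n}M_\lambda$ is that
sum times $f_0^me_{-1}^n$. By Lemma \ref{symbol}, $P\ne0$.

All these walks go from $\lambda$ to the weight of $u$. Each edge is crossed
equally often in both directions, apart from one extra crossing of each of the
$s+1$ edges between the endpoints. For $\epsilon=0$ the extra crossings go
down, and $\eta\in W_s-rt$. For $\epsilon=1$ they go up, and
$\eta\in W_s+(r+1)t$. Up to a constant they contribute
\[
D=G_0(x+rt)\quad(\epsilon=0),\qquad D=G_0(y-rt)\quad(\epsilon=1).
\]
Hence $P/D$ is invariant under $\tau(x,y)=(y+t,\,x-t)$, which exchanges $x$ and
$y+t$. The same is true of $G/D$, which equals $G_{r-1}(x-t)G_{r-1}(y)$ for
$\epsilon=0$ and $G_{r-1}(x)G_{r-1}(y+t)$ for $\epsilon=1$. So $P/G$ is
$\tau$-invariant.

\medskip
{\bf B.} {\em Two automorphisms.} Return to the standard frame. For
$X=\mat abc{-a}$ define
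\[
\theta_1X(z)=\begin{pmatrix}-a&c\\b&a\end{pmatrix}(1/z),\qquad
\theta_2X=\begin{pmatrix}-a&c/z\\zb&a\end{pmatrix}
+\sum_{0,1,\infty}\Res\frac{a\,dz}{z}\cdot K,
\]
and $\theta_iK=K$. The first map is a change of coordinate followed by
conjugation by $\mat0110$. The second is conjugation by $\gamma=\mat01z0$,
corrected by $\sum\Res\Tr(\gamma^{-1}d\gamma\,X)K$. Since this conjugation adds
$\sum\Res\Tr(\gamma^{-1}d\gamma\,[X,Y])$ to the cocycle, both maps are
automorphisms of $\hg^A$. Both preserve $\g(\CP,A)$, the second by the residue
theorem, and both preserve $\I^A\oplus\C K$.

At $z=1$ the two conjugating matrices are regular, invertible and preserve
$l_1$. So $\theta_1,\theta_2$ preserve the copy of $\hg$ at $1$, together with
its $\I$ and $\chi$. The map $\theta_1$ exchanges $(0,l_0)$ and
$(\infty,l_\infty)$. At these points $\chi(X)$ is $a(0)$ and $-a(\infty)$
respectively, so there $\theta_2$ changes the sign of $\chi$ and adds
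$\chi(X)K$.

Let $\theta=\theta_1$ or $\theta_2$, and accordingly let
$(\mu',\nu')=(\nu,\mu)$ or $(k-\mu,k-\nu)$. By the previous paragraph,
\[
\Theta\big(U\cdot v_\mu\otimes v_\lambda\otimes v_\nu\big)
=\theta(U)\cdot v_{\mu'}\otimes v_\lambda\otimes v_{\nu'},\qquad U\in U(\hg^A),
\]
is a well-defined linear isomorphism. By the uniqueness in Lemma \ref{block}
it carries one functional $\Phi$ to the other. On
$v_\mu\otimes M_\lambda\otimes v_\nu$ it acts by an operator on $M_\lambda$
which is independent of $\mu,\nu$ and takes singular vectors to singular
vectors of the same weight. By Lemma \ref{symbol} this operator multiplies $u$
by a constant.

Thus the involutions $(x,y)\mapsto(-x,y)$ and $(x,y)\mapsto(-x,-y)$ multiply $P$
by constants, necessarily $\pm1$. So $P$ is even or odd in each variable. The
same is plainly true of $G$.

\medskip
{\bf C.} The rational function $\rho=(P/G)^2$ is invariant under $\tau$ and
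under both changes of sign. Therefore
\[
\rho(x,y)=\rho(y+t,x-t)=\rho(y+t,t-x)=\rho(2t-x,y)=\rho(x-2t,y).
\]
As $t\ne0$, $\rho$ does not depend on $x$. By $\tau$-invariance it does not
depend on $y$. So $P/G$ is a constant, non-zero by {\bf A}. $\Box$

\medskip
Now take three labels $(V_{r_i}^{\epsilon_i},V_{s_i})$, $i=1,2,3$. From here on
$\epsilon\in\{0,1\}$ is the parity of $\epsilon_1+\epsilon_2+\epsilon_3$, and
\[
x=(s_1-s_2)-(r_1-r_2)t,\qquad y=(s_1+s_2+2)-(r_1+r_2+1)t.
\]
Then $\Phi$ kills the singular vector of the third label if and only if
\begin{equation}\label{crit}
x\in Z(r_3-\epsilon,s_3)\qquad\mbox{or}\qquad y\in Z(r_3-1+\epsilon,s_3).
\end{equation}
Indeed, for $\epsilon_1=\epsilon_2=0$ this is Proposition \ref{key}. Changing
$\epsilon_1$ or $\epsilon_2$ replaces a weight $\mu$ by $k-\mu$, which exchanges
the two variables of that proposition up to sign.

\subsection{The generic level case}

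{\bf Definition.} Three labels are {\em compatible} if $(r_1,r_2,r_3)$ and
$(s_1,s_2,s_3)$ both satisfy the triangle inequalities, $\sum s_i$ is even, and
$\sum r_i\equiv\sum\epsilon_i\pmod2$. $\Box$

\begin{theorem}\label{generic}
Let $k$ be non-rational. The coinvariants of three generalized Weyl modules
have dimension $1$ if the labels are compatible, and $0$ otherwise.
Equivalently, (\ref{fusion}) holds.
\end{theorem}

{\bf Proof.} Since $1$ and $t$ are independent over $\Z$, the first alternative
in (\ref{crit}) says
\[
s_1-s_2\in W_{s_3},\qquad r_1-r_2\in W_{r_3-\epsilon}.
\]
It holds at all three points exactly when the labels are compatible. The second
alternative forces $s_3\ge s_1+s_2+2$. Either one gives $s_3\ge|s_1-s_2|$. So if
(\ref{crit}) holds at all three points, the $s_i$ satisfy the triangle
inequalities, and the second alternative occurs nowhere. $\Box$

\subsection{The rational level case}

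Let $t=p/q$. Call three labels {\em $k$-compatible} if they are compatible,
$\sum r_i\le2q-2$ and $\sum s_i\le2p-4$.

\begin{theorem}\label{rational}
Take three admissible representations and fix labels for the first two. At most
one label of the third makes the triple $k$-compatible. The coinvariants have
dimension $1$ if there is such a label, and $0$ otherwise. Equivalently,
(\ref{fusion}) holds.
\end{theorem}

{\bf Proof.} If both labels satisfied the parity conditions, $p$ and $q$ would
both be even. This proves the first assertion. Similarly,
\begin{equation}\label{disjoint}
Z(r,s)\cap Z(\bar r-1,\bar s)=\emptyset .
\end{equation}
Indeed, for a common element $a+bt=a'+b't$, the number $a-a'$ is divisible by
$p$, and $|a-a'|\le s+\bar s<p$. So $a=a'$ and $b=b'$, which again makes $p$ and
$q$ even.

Let $r,s$ belong to that label of the third module for which $\epsilon=0$. By
(\ref{crit}), $\Phi$ kills both singular vectors of this module if and only if
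\[
\big[\,x\in Z(r,s)\mbox{ or }y\in Z(r-1,s)\,\big]\quad\mbox{and}\quad
\big[\,x\in Z(\bar r-1,\bar s)\mbox{ or }y\in Z(\bar r,\bar s)\,\big].
\]
By (\ref{disjoint}), neither $x$ nor $y$ can serve in both brackets. So the
condition is that, for one of the two labels,
\begin{equation}\label{both}
x\in Z(r_3-\epsilon,s_3)\quad\mbox{and}\quad y\in Z(\bar r_3-\epsilon,\bar s_3).
\end{equation}

Suppose (\ref{both}) holds, and write accordingly $x=a-bt$, $y=a'-b't$. Since
$qt=p$, we also have $y=(s_1-\bar s_2)-(r_1-\bar r_2)t$. Hence for some integers
$m,m'$,
\[
(a,b)=(s_1-s_2,\,r_1-r_2)+m(p,q),\qquad
(a',b')=(s_1-\bar s_2,\,r_1-\bar r_2)+m'(p,q).
\]
We have $|a|+|a'|\le p-2$, and
\[
|s_1-s_2|+|s_1-\bar s_2|=\max\{|s_1-\bar s_1|,\,|s_2-\bar s_2|\}\le p-2 .
\]
So $|m|+|m'|\le1$. Next, $a+a'\equiv p$ and $b+b'\equiv q-1$ modulo $2$. Adding
the two equalities shows that $(m+m')p$ and $(m+m')q$ are even, so $m+m'$ is
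even. Thus $m=m'=0$, and (\ref{both}) is equivalent to
\[
s_1-s_2\in W_{s_3},\quad s_1-\bar s_2\in W_{\bar s_3},\quad
r_1-r_2\in W_{r_3-\epsilon},\quad r_1-\bar r_2\in W_{\bar r_3-\epsilon}.
\]
This is $k$-compatibility, because $|s_1-\bar s_2|\le\bar s_3$ means
$s_3\le s_1+s_2\le2p-4-s_3$, and likewise for the $r_i$.

The first two labels were arbitrary. So $\Phi$ kills both singular vectors at
the third point exactly when some choice of three labels is $k$-compatible.
This condition is symmetric in the three modules. When it holds, $\Phi$
therefore kills all six singular vectors. $\Box$

\begin{remark}\rm
In the display of Theorem 4.5.5 of \cite{FM} every superscript is printed as
$\alpha+\beta$. They should alternate as in (\ref{fusion}), in agreement with
Lemma 4.5.11 and Proposition 4.5.12 there.
\end{remark}

\section{Finiteness of coinvariants}\label{finite}

\subsection{Singular support}

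The pairing $\Res\Tr(X\omega)$ identifies $\gr M_\lambda$ with the polynomial
functions on the space of forms
\begin{equation}\label{form}
\omega=\omega(z)\,dz=\begin{pmatrix}a&b/z\\c&-a\end{pmatrix}dz,\qquad
a,b,c\in\C[[z]].
\end{equation}
The {\em singular support} of $M_\lambda/N$ is the set of common zeros of the
symbols of the elements of $N$.

\begin{lemma}\label{ss}
(i) On the singular support of any module from \ref{labels}, $b(0)c(0)=0$.

(ii) On the singular support of an admissible representation, $\det\omega=0$.
\end{lemma}

{\bf Proof.} Since $f_0(\omega)=b(0)$ and $e_{-1}(\omega)=c(0)$, part (i) follows
from Lemma \ref{symbol}. For (ii), let $\Vac=M_0/U(\hg)f_0v_0$ be the vacuum
module. Let $J$ be its maximal proper submodule, so that $\Vac/J=L_0$.

\medskip
{\bf A.} {\em A vector in $J$.} The two labels of $L_0$ are $(V_0^0,V_0)$, with
singular vector $f_0v_0$, and $(V^1_{q-1},V_{p-2})$. In Proposition \ref{key}
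take $x=0$ and $y$ generic. Then $\Phi$ kills the submodule generated by the
first vector. By (\ref{disjoint}) with $r=s=0$, it does not kill the second.
So the second has a non-zero image $u\in J$, singular of weight $2(p-1)$.

We find the symbol $\sigma\in S(\g((z))/\g[[z]])$ of $u$ as in \ref{leading}.
Let $d$ be the largest number such that some $g_{-d}$ occurs in $\sigma$, and
put $\sigma_g=\partial\sigma/\partial g_{-d}$. If $d>1$, applying
$h_{d-1},e_{d-1},T_{d-1}$ gives
\[
e_{-1}\sigma_e-f_{-1}\sigma_f=0,\quad
-2e_{-1}\sigma_h+h_{-1}\sigma_f=0,\quad
e_{-1}\sigma_e+h_{-1}\sigma_h+f_{-1}\sigma_f=0.
\]
The determinant is $-e_{-1}Q\ne0$, where $Q=h_{-1}^2+4e_{-1}f_{-1}$. So all
three derivatives vanish, a contradiction. Hence $\sigma$ is a polynomial in
$e_{-1},h_{-1},f_{-1}$. It is killed by $e_0$, whose kernel on these polynomials
is $\C[e_{-1},Q]$. Being homogeneous and of weight $2(p-1)$, $\sigma$ is a
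multiple of $e_{-1}^{p-1}Q^j$ for some $j\ge0$.

\medskip
{\bf B.} {\em The fields of $J$ vanish on $L_\lambda$.} This is known
\cite{AM,DLM}; we deduce it from Theorem \ref{rational}. Every highest weight
module of level $k$ is a module over the vertex algebra $\Vac$ \cite{FZ}. The
field $Y(v,z)$ of a monomial $v\in\Vac$ is the corresponding normally ordered
product of the currents $g(z)=\sum g_nz^{-n-1}$ and their divided derivatives.

The bigraded dual $L_\lambda'$ is the module $L_\lambda$ attached to
$(\infty,l_\infty)$. The Jacobi identity says that the non-zero functional
\[
w\otimes v\otimes w'\mapsto\langle w',Y(v,1)w\rangle
\quad\mbox{on}\quad L_\lambda\otimes\Vac\otimes L'_\lambda
\]
is invariant under all $g\otimes z^m(z-1)^n$. So its pull-back to the Verma
modules is a multiple of $\Phi$. The labels
$(V_r^0,V_s),(V_0^0,V_0),(V_r^0,V_s)$ are $k$-compatible, so this functional
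vanishes for $v\in J$. For homogeneous vectors, $\langle w',Y(v,z)w\rangle$ is a
monomial in $z$. Hence $Y(v,z)=0$ on $L_\lambda$ for all $v\in J$.

\medskip
{\bf C.} The action of $\g$ on $\Vac$ integrates to $SL_2$, which preserves $J$.
For $\gamma\in SL_2$, the coefficients of $Y(\gamma u,z)v_\lambda$ therefore lie
in the kernel of $M_\lambda\to L_\lambda$. They have filtration degree at most
$p-1+2j$. Their classes in that degree are obtained from $\gamma\sigma$ by
replacing each $g_{-1}$ with $\Tr(g\,\omega(z))$. So on the singular support
\[
\Tr\big(\gamma e\gamma^{-1}\omega(z)\big)^{p-1}\,\big(\det\omega(z)\big)^j=0
\]
in the field $\C((z))$. The matrices $\gamma e\gamma^{-1}$ span $\g$. Hence
$\omega=0$ or $\det\omega=0$. $\Box$

\subsection{Proof of Theorem \ref{finthm}}

It suffices to treat families. Let the data be generic at $o\in S$. Shrink $S$
so that $S=\mathrm{Spec}\,R$ and formal coordinates and frames exist along the
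marked sections. Let $\Delta$ be the $R$-module of coinvariants of
$R\otimes V^A$, with the filtration induced from \ref{leading}.

An endomorphism of $\E$ regular off the marked sections acts on
$R\otimes\gr V^A$ as multiplication by its class modulo $\I^A$. Let $B$ be the
quotient of the algebra $R\otimes\gr V^A$ by these classes. Then $\gr\Delta$ is
a quotient of $B$. The algebra $B$ is generated by $B_1$, which is a quotient of
$H^1$ of the sheaf of traceless endomorphisms preserving the lines $l_i$. So
each $B_n$ is a finitely generated $R$-module.

A point of $\mathrm{Spec}\,B$ over $o$ is a collection of forms $\omega_i$, one
from each singular support, which annihilates $\g(C,A)$. (Every element of
$\g(C,A)$ extends to the family, since the complement of the marked sections is
affine.) By Serre duality the $\omega_i$ are the expansions of a global form
$\omega$ with values in traceless endomorphisms, regular off the $P_i$.

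Let $I$ be the set of $i$ for which $b(0)\ne0$ in (\ref{form}). For these $i$,
$c(0)=0$ by Lemma \ref{ss}(i). Passing to $\E(I)$ divides the first vector of
the frame by $z$, and turns (\ref{form}) into $\mat ab{c/z}{-a}dz$. So $\omega$ is
regular on $\E(I)$.

In the admissible case $\omega$ is nilpotent by Lemma \ref{ss}(ii), and
genericity gives $\omega=0$. On $\CP$ a non-exceptional bundle is
$\mathcal O(m)\oplus\mathcal O(n)$ with $|m-n|\le1$. It has no non-zero regular
endomorphism-valued forms, so again $\omega=0$.

By the Nullstellensatz, the fiber of $B$ over $o$ is finite dimensional. So some
$B_n$ has zero fiber at $o$. By Nakayama's lemma $B_n$ vanishes near $o$, and then
so do all higher components. Thus $B$, and with it $\Delta$, is a finitely
generated module near $o$. $\Box$

\begin{thebibliography}{99}

\bibitem{AM} Adamovi\'c D., Milas A., {\em Vertex operator algebras associated to
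modular invariant representations for $A_1^{(1)}$}, Math. Res. Lett. {\bf 2}
(1995), 563--575.

\bibitem{AL} Alekseev V., Liu J., {\em Vector bundles of coinvariants for
admissible affine vertex operator algebras}, arXiv:2609.09154.

\bibitem{Ar} Arakawa T., {\em Associated varieties of modules over Kac--Moody
algebras and $C_2$-cofiniteness of W-algebras}, Int. Math. Res. Not. (2015),
11605--11666.

\bibitem{AvEL} Arakawa T., van Ekeren J., Li H., {\em Modular invariance of
characters of quasi-lisse vertex algebras}, arXiv:2605.29921.

\bibitem{AJM} Arakawa T., Jiang C., Moreau A., {\em Simplicity of vacuum modules
and associated varieties}, arXiv:2003.12997.

\bibitem{AY} Awata H., Yamada Y., {\em Fusion rules for the fractional level
$\widehat{sl}(2)$ algebra}, Mod. Phys. Lett. {\bf A7} (1992), 1185--1195.

\bibitem{BS} Bauer M., Sochen N., {\em Fusion and singular vectors in $A_1^{(1)}$
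highest weight cyclic modules}, Comm. Math. Phys. {\bf 152} (1993), 127--160.

\bibitem{BFM} Beilinson A., Feigin B., Mazur B., {\em Notes on conformal field
theory}, manuscript, 1991.

\bibitem{DLM} Dong C., Li H., Mason G., {\em Vertex operator algebras associated
to admissible representations of $\widehat{sl}_2$}, Comm. Math. Phys. {\bf 184}
(1997), 65--93.

\bibitem{FM94} Feigin B., Malikov F., {\em Fusion algebra at a rational level and
cohomology of nilpotent subalgebras of $\widehat{sl}_2$}, Lett. Math. Phys.
{\bf 31} (1994), 315--325.

\bibitem{FM} Feigin B., Malikov F., {\em Modular functor and representation theory
of $\widehat{sl}_2$ at a rational level}, Contemp. Math. {\bf 202} (1997),
357--405. Numbering refers to arXiv:q-alg/9511011.

\bibitem{FZ} Frenkel I., Zhu Y., {\em Vertex operator algebras associated to
representations of affine and Virasoro algebras}, Duke Math. J. {\bf 66} (1992),
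123--168.

\bibitem{Fu} Fuchs D., Funkts. Anal. Prilozh. {\bf 23} (1989), no.~2, 81--83.

\bibitem{KK} Kac V., Kazhdan D., {\em Structure of representations with highest
weight of infinite-dimensional Lie algebras}, Adv. Math. {\bf 34} (1979), 97--108.

\bibitem{KW} Kac V., Wakimoto M., {\em Modular invariant representations of
infinite-dimensional Lie algebras and superalgebras}, Proc. Natl. Acad. Sci. USA
{\bf 85} (1988), 4956--4960.

\bibitem{La} Laumon G., {\em Un analogue global du c\^one nilpotent}, Duke Math. J.
{\bf 57} (1988), 647--671.

\bibitem{Ma} Malikov F., Leningrad Math. J. {\bf 2} (1991), 269--286.

\bibitem{MFF} Malikov F., Feigin B., Fuchs D., {\em Singular vectors in Verma
modules over Kac--Moody algebras}, Funkts. Anal. Prilozh. {\bf 20} (1986), no.~2,
25--37.

\bibitem{T} Teschner J., {\em On the Liouville three-point function}, Phys. Lett.
{\bf B363} (1995), 65--70.

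\end{thebibliography}
\end{document}
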